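\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ac}{\text{\rm !`}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\FF}{\mathsf{F}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Enveloping operads, Koszul duality, and a splitting of the bar complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dotsenko's theorem that Koszul duality exchanges the two enveloping operads of a weight graded associative algebra, and that each of them is Koszul precisely when the algebra is. The bar complex of the larger operad is a direct sum of complexes indexed by trees, and every internal edge of a tree contributes an acyclic tensor factor. This observation replaces the Gr\"obner bases and the inhomogeneous Koszul duality of the original proof.
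\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Composition in the first slot turns a nonsymmetric operad into a weight graded associative algebra, in which an operation with $n+1$ inputs has weight $n$. Going in the opposite direction, Dotsenko \cite{Do} attached two operads to a weight graded algebra $\calA$. Both are generated by the augmentation ideal of $\calA$ and satisfy $a\circ_1 b=ab$. In $\calU_{\max}(\calA)$ nothing else is imposed, while in $\calU_{\min}(\calA)$ the compositions in all other slots vanish. There are parallel constructions $\calU^c_{\max}$ and $\calU^c_{\min}$ for coalgebras. The purpose of this paper is to give a simpler proof of the main result of \cite{Do}.

\begin{itheorem}[{\cite[Cor.~3.2]{Do}; Corollary \ref{cor:main} below}]
Let $\calA$ be a connected weight graded quadratic algebra over a field.
\begin{itemize}
\item[(i)] The operads $\calU_{\min}(\calA)$ and $\calU_{\max}(\calA)$ admit quadratic presentations.
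\item[(ii)] The Koszul dual cooperads of these presentations are
\[
\calU_{\min}(\calA)^{\ac}=\calU^c_{\max}(\calA^{\ac}),\qquad
\calU_{\max}(\calA)^{\ac}=\calU^c_{\min}(\calA^{\ac}).
\]
\item[(iii)] If one of $\calA$, $\calU_{\min}(\calA)$, $\calU_{\max}(\calA)$ is Koszul, then so are the other two.
\end{itemize}
\end{itheorem}

In \cite{Do}, this is deduced from a comparison of bar complexes that holds for every algebra, and the comparison rests on three tools. The operadic Diamond Lemma provides Gr\"obner bases. The Gr\"obner basis criterion \cite{DoKh} shows that certain inhomogeneous presentations are Koszul. Inhomogeneous Koszul duality \cite{GTV} then identifies the bar complexes. We prove both the comparison (Theorem \ref{th:bar}) and the theorem above without any of these tools, and without assuming any result of \cite{Do}.

\smallskip

The reason can already be seen in arity three. There the bar complex of $\calU_{\max}(\calA)$ is the direct sum of two complexes,
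\[
sx\circ_1 sy\longmapsto \pm s(xy)\qquad\text{and}\qquad sx\circ_2 sy\longmapsto \pm s(x\circ_2 y).
\]
The first is the weight two part of the bar complex of $\calA$. The second is acyclic, since its differential merely erases a symbol $s$. In any arity, each edge that enters a slot other than the first one produces the same two-term complex as a tensor factor, and so only left combs contribute to the homology.

\smallskip

Several ingredients have appeared before. Cutting a tree into spines is taken from the proof of \cite[Th.~3.1]{Do}, where it identifies the bar complex of $\calU_{\min}(\calA)$; for that half of Theorem \ref{th:bar} we repeat Dotsenko's argument. What we add is that spines also give the presentations and normal forms of both operads, and split the bar complex of $\calU_{\max}(\calA)$. Splitting a complex of trees into contractible pieces is a familiar device for free and monomial operads, see for instance Loday \cite{Lo} and Dotsenko--Khoroshkin \cite{DoKh2}. Finally, $\calU_{\max}(\calA)$ is a planar version of the operad of enriched rooted trees of M\'endez \cite{Me}. He proved the symmetric counterpart of the statement about $\calU_{\max}$ in (iii), for monoids in finite-dimensional tensor species in characteristic zero. We do not use that result.

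\section{Conventions and recollections}

\subsection{Algebras, operads, and trees}

We work over an arbitrary field $\kk$. A \emph{collection} $M$ is a sequence $M(0),M(1),\ldots$ of graded vector spaces or chain complexes, of any dimension. We put $M^+(n)=M(n-1)$ and $M^+(0)=0$. The Koszul sign rule applies to all tensor products, including those indexed by the vertices of a tree, and $s$ is a symbol of degree~$1$.

As in \cite{Do}, (co)algebras are weight graded, with $\kk$ in weight zero, and (co)operads are nonsymmetric, with $0$ in arity zero and $\kk\id$ in arity one. An overline denotes the augmentation ideal.

For a collection $V$ with $V(0)=0$, we write $T(V)$ and $T^c(V)$ for the tensor algebra and coalgebra, and $\calT(V^+)$ and $\calT^c(V^+)$ for the free operad and the cofree conilpotent cooperad. The last two are spanned by planar rooted trees in which a vertex with $n$ inputs is labelled by $V(n-1)$. Composition grafts trees, and partial decomposition sums over the ways of cutting one internal edge.

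\subsection{Bar complexes and the Koszul property}\label{sec:bar}

The bar complexes of an algebra $\calA$ and an operad $\calP$ are $\BB(\calA)=T^c(s\overline{\calA})$ and $\BB(\calP)=\calT^c(s\overline{\calP})$. Besides the differential of the labels, if there is one, their differentials have one term
\[
sa\otimes sb\mapsto(-1)^{|a|}s(ab),\qquad\text{respectively}\qquad
sp\circ_i sq\mapsto(-1)^{|p|}s(p\circ_i q),
\]
for each pair of adjacent letters, respectively each internal edge. Equivalently, with the same signs: \emph{apply the odd map $s\mapsto-1$ to the second symbol $s$, and then compose the two labels}.

An algebra $T(V)/(R)$ is \emph{quadratic} if $R\subset V\otimes V$; we do not require $V$ to lie in weight one. An operad $\calT(V^+)/(S)$ is \emph{quadratic} if $S$ consists of combinations of two-vertex trees. In either case the bar complex is graded by the \emph{syzygy degree}, which is the total number of generators in the labels minus the number of symbols $s$. This degree is non-negative, and the differential raises it by one. The part of degree zero is $T^c(sV)$, respectively $\calT^c(sV^+)$. We write $H^k$ for the homology in syzygy degree $k$.

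We need two textbook facts, valid for any quadratic algebra or operad $\calP$ and also used in \cite{Do}; see \cite[Sec.~3.3, 3.4, 7.3, 7.4]{LoVa}, and \cite{Fr} for operads in arbitrary characteristic.
\begin{itemize}
\item[(K1)] The Koszul dual $\calP^{\ac}$ equals $H^0(\BB(\calP))$, as a subcoalgebra of $T^c(sV)$ or a subcooperad of $\calT^c(sV^+)$.
\item[(K2)] $\calP$ is Koszul if and only if $H^k(\BB(\calP))=0$ for all $k>0$.
\end{itemize}

\section{Spines and presentations of the enveloping operads}

\begin{definition}[\cite{Do}]\label{def:env}
The \emph{enveloping operads} of a dg algebra $\calA$ are
\[
\calU_{\max}(\calA)=\calT(\overline{\calA}^+)/(a\circ_1b-ab),\qquad
\calU_{\min}(\calA)=\calU_{\max}(\calA)/(a\circ_ib,\ i\ge2),
\]
where $a$ and $b$ run through $\overline{\calA}$. (The generator $1=\id$ of \cite{Do} has been eliminated.)
\end{definition}

Call an internal edge of a tree a \emph{left edge} if it is the first input of a vertex, and a \emph{side edge} otherwise. A tree without left edges is \emph{normal}. For a collection $M$ with $M(0)=\kk$, we put
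\[
\FF(M)=\kk\id\ \oplus\ \bigoplus_{\tau}\ \bigotimes_{u\in\tau}M(n_u-1).
\]
Here $\tau$ runs through the normal trees with at least one vertex, and $n_u\ge2$ is the number of inputs of the vertex~$u$. The identity and the one-vertex trees form a direct summand $M^+\subset\FF(M)$.

Identify a word $v_1\otimes\cdots\otimes v_k$ with the left comb $v_1\circ_1\cdots\circ_1v_k$. Cutting a tree along its side edges breaks it into left combs, its \emph{spines}. Contracting each spine to a vertex gives a normal tree, its \emph{skeleton}. A tree is recovered from its skeleton and its spines, and the spines may be any combs of the appropriate arities. Thus
\begin{equation}\label{eq:spines}
\calT(V^+)=\FF(T(V)).
\end{equation}

\begin{proposition}\label{prop:pres}
Let $\calA=T(V)/(R)$, where $V(0)=0$ and $R$ is any subcollection of $\overline{T(V)}$. Regard the elements of $R$ as combinations of left combs. Then
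\begin{align*}
\calU_{\max}(\calA)&\cong\calT(V^+)/(R)\cong\FF(\calA),\\
\calU_{\min}(\calA)&\cong\calT(V^+)/(R;\ v\circ_iw \text{ for } v,w\in V,\ i\ge2)\cong\calA^+ .
\end{align*}
To compose two trees in $\FF(\calA)$, one grafts them and, if the new edge is a left edge, contracts it and multiplies the labels at its ends. The operad $\calA^+$ is the quotient of $\FF(\calA)$ by the trees with an internal edge.
\end{proposition}

\begin{proof}
The operadic ideal generated by $R$ is spanned by the trees with an element $r\in R$ substituted into one vertex. In terms of \eqref{eq:spines}, these are the normal trees in which one label has the form $xry$ with $x,y\in T(V)$. Taking the quotient therefore replaces each tensor factor $T(V)(n_u-1)$ by $\calA(n_u-1)$, and gives $\FF(\calA)$. The composition is as stated, because grafting along a left edge concatenates two spines, and grafting along a side edge leaves all spines intact. The ideal generated by the elements $v\circ_iw$ with $i\ge2$ is spanned by the trees with a side edge, so imposing these relations as well gives $\calA^+$.

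The two resulting operads depend only on $\calA$, and not on its presentation. For the presentation $V=\overline{\calA}$, $R=\langle a\otimes b-ab\rangle$, they are the operads of Definition \ref{def:env}.
\end{proof}

\section{Bar complexes of enveloping operads and Koszul duality}

The enveloping cooperads of a dg coalgebra $\calC$ are obtained by transposing Proposition \ref{prop:pres}. The cooperad $\calU^c_{\max}(\calC)$ is $\FF(\calC)$. Its partial decomposition either cuts an internal edge, or replaces one label by its reduced coproduct $\sum c'\circ_1c''$ and cuts the new edge. The cooperad $\calU^c_{\min}(\calC)$ is the subcooperad $\calC^+$. For $\calC=T^c(W)$, the two kinds of decomposition correspond under \eqref{eq:spines} to cutting a side edge and cutting a left edge, so
\begin{equation}\label{eq:cospines}
\calU^c_{\max}(T^c(W))=\calT^c(W^+)
\end{equation}
as cooperads. The iterated coproduct embeds any $\calC$ in $T^c(\overline{\calC})$. This verifies the cooperad axioms in general, and realises both envelopes as subcooperads of $\calT^c(\overline{\calC}^+)$, which is how they are introduced in \cite{Do}.

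\begin{theorem}\label{th:bar}
For every dg algebra $\calA$, there are a natural isomorphism and a natural injective quasi-isomorphism of dg cooperads
\[
\calU^c_{\max}(\BB(\calA))\cong\BB(\calU_{\min}(\calA)),\qquad
\calU^c_{\min}(\BB(\calA))\xrightarrow{\ \simeq\ }\BB(\calU_{\max}(\calA)).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pres} and \eqref{eq:cospines}, we have $\BB(\calU_{\min}(\calA))=\calT^c(s\overline{\calA}^+)=\calU^c_{\max}(\BB(\calA))$ as graded cooperads. The bar differential gives zero on side edges and multiplies labels across left edges. It therefore acts on each spine as the differential of $\BB(\calA)$, which proves the first claim.

The complex $\BB(\calU_{\max}(\calA))$ is spanned by trees whose labels are suspended normal trees. Substitute these normal trees into their vertices, and record each symbol $s$ as a \emph{mark} on the output edge of the normal tree that it suspended. The result is a tree labelled by $\overline{\calA}$ in which
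\begin{center}
\emph{the root edge and all left edges are marked, and each side edge is either marked or unmarked.}
\end{center}
Cutting at the marks reverses the construction, so every such marked tree occurs exactly once.

By Section \ref{sec:bar} and Proposition \ref{prop:pres}, the term of the differential attached to a marked internal edge applies $s\mapsto-1$ to its mark. For a left edge, it then contracts the edge and multiplies the two labels. For a side edge, it does nothing more. In particular, the differential preserves the skeleton $\tau$ of a marked tree, and we obtain a direct sum of complexes
\[
\BB(\calU_{\max}(\calA))=\kk\id\oplus\bigoplus_\tau\BB_\tau .
\]

Suppose that $\tau$ has an internal edge $e$. Then $e$ is a side edge of every tree in $\BB_\tau$, and the presence or absence of its mark is a tensor factor $E=\kk s\oplus\kk1$ of $\BB_\tau$. The term of the differential attached to $e$ acts on this factor alone, by $s\mapsto-1$, and all other terms act on the remaining factors. Since $E$ is acyclic, so is $\BB_\tau$; the map $1\mapsto-s$, $s\mapsto0$ on $E$ is a contracting homotopy.

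If $\tau$ has one vertex, then $\BB_\tau$ is spanned by left combs with all marks present. Together with $\kk\id$, these summands form the complex $\BB(\calA)^+=\calU^c_{\min}(\BB(\calA))$, whose inclusion is thus a quasi-isomorphism. It is a morphism of cooperads, being the restriction of the map $\calT^c(s\overline{\calA}^+)\to\calT^c(s\overline{\calU_{\max}(\calA)})$ induced by the inclusion of the generators.
\end{proof}

The theorem of the introduction now follows by taking homology.

\begin{corollary}\label{cor:main}
Let $\calA=T(V)/(R)$ be a quadratic algebra.
\begin{itemize}
\item[(i)] The operads $\calU_{\min}(\calA)$ and $\calU_{\max}(\calA)$ are quadratic, with generators $V^+$.
\item[(ii)] As subcooperads of $\calT^c(sV^+)$, we have
\[
\calU_{\min}(\calA)^{\ac}=\calU^c_{\max}(\calA^{\ac}),\qquad
\calU_{\max}(\calA)^{\ac}=\calU^c_{\min}(\calA^{\ac}).
\]
\item[(iii)] If one of $\calA$, $\calU_{\min}(\calA)$, $\calU_{\max}(\calA)$ is Koszul, then so are the other two.
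\end{itemize}
\end{corollary}

\begin{proof}
For $R\subset V\otimes V$, both presentations in Proposition \ref{prop:pres} are quadratic, which is (i).

Give a tree in $\FF(\BB(\calA))$ the sum of the syzygy degrees of its labels. The maps of Theorem \ref{th:bar} change neither the number of generators nor the number of symbols $s$, so they preserve the syzygy degree. In degree zero they are the identification $\FF(T^c(sV))=\calT^c(sV^+)$ and its restriction to left combs. Write $H=H^\bullet(\BB(\calA))$. As $\FF$ is built from direct sums and tensor products, Theorem \ref{th:bar} and the K\"unneth formula give
\[
H^\bullet(\BB(\calU_{\min}(\calA)))=\FF(H),\qquad
H^\bullet(\BB(\calU_{\max}(\calA)))=H^+ .
\]
Syzygy degrees are non-negative, so the parts of degree zero are $\FF(H^0)$ and $(H^0)^+$. By (K1), this is (ii).

Finally, $\FF(H)$ contains $H^+$, and it lies in degree zero whenever $H$ does. Hence if one of $H$, $\FF(H)$, $H^+$ is concentrated in degree zero, then so are the other two. By (K2), this is (iii).
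\end{proof}

\begin{thebibliography}{9}

\bibitem{Do}
V.~Dotsenko, \emph{A Quillen adjunction between algebras and operads, Koszul duality, and the Lagrange inversion formula}, arXiv:1606.08222 (2016).

\bibitem{DoKh}
V.~Dotsenko and A.~Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. \textbf{153} (2010), 363--396.

\bibitem{DoKh2}
V.~Dotsenko and A.~Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. \textbf{18} (2013), 707--747.

\bibitem{Fr}
B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346} (2004), 115--215.

\bibitem{GTV}
I.~G\'alvez-Carrillo, A.~Tonks, and B.~Vallette, \emph{Homotopy Batalin--Vilkovisky algebras}, J. Noncommut. Geom. \textbf{6} (2012), 539--602.

\bibitem{Lo}
J.-L.~Loday, \emph{Inversion of integral series enumerating planar trees}, S\'em. Lothar. Combin. \textbf{53} (2005), Art.~B53d.

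\bibitem{LoVa}
J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren der mathematischen Wissenschaften, vol.~346, Springer, 2012.

\bibitem{Me}
M.~A.~M\'endez, \emph{Koszul duality for monoids and the operad of enriched rooted trees}, arXiv:0812.4831 (2008).

\end{thebibliography}

\end{document}
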